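# Heroes in out-tournaments: the last case of the Aboulker–Charbit–Naserasr star conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *out-tournament* is an oriented graph in which every out-neighbourhood is a tournament. The directed Gyárfás–Sumner conjecture of Aboulker, Charbit and Naserasr predicts that out-tournaments excluding a fixed hero have bounded dichromatic number. We disprove this with a five-vertex hero, which is smallest possible. We also determine exactly which tournaments without a source, and in particular which strong tournaments, do force bounded dichromatic number.

## 1. The problem and the results

Digraphs are finite and have no loops or 2-cycles. The *dichromatic number* $\vec\chi(D)$ is the least number of acyclic sets partitioning $V(D)$. "$H$-free" refers to induced subdigraphs.

Write $A\Rightarrow B$ if every vertex of $A$ sends an arc to every vertex of $B$, and use the same notation for the corresponding join of tournaments. Let $TT_k$ be the transitive tournament on $k$ vertices and $C_3$ the directed triangle. The tournament $\Delta(A,B,C)$ is defined by $A\Rightarrow B\Rightarrow C\Rightarrow A$, where an integer $k$ stands for $TT_k$.

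A tournament $H$ is a *hero for a class* if the $H$-free members of the class have bounded $\vec\chi$. A *hero* is a hero for tournaments. Berger et al. [1] proved the following.

**Theorem A.** A tournament is a hero if and only if all its strong components are heroes. A strong tournament with more than one vertex is a hero if and only if it is $\Delta(1,k,H)$ or $\Delta(1,H,k)$ for a hero $H$ and some $k\ge1$.

Aboulker, Charbit and Naserasr [2] proposed a directed Gyárfás–Sumner conjecture. Its assertion about general heroes is this.

**Star conjecture.** If $F$ is a disjoint union of oriented stars, then every hero is a hero for $F$-free oriented graphs.

### Previous results

The literature is cited from memory.

* The conjecture holds when $F$ has no arcs [3], and when $F$ is a directed path with at most two arcs [4].
* It fails when $F$ is an arc plus an isolated vertex [4], and for stars with at least four leaves [5]. I also recall a 2026 preprint of Aubian and Kuffner refuting it for stars with three leaves.

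Up to reversing all arcs, one case remains: the star $S_2^+$ with two outgoing arcs. The $S_2^+$-free oriented graphs are exactly the out-tournaments, also called 1-perfect orientations. The results I know for this case all support the conjecture. The main one is due independently to Steiner [6] and to Aboulker, Aubian and Charbit [7].

**Theorem B.** If every out-neighbourhood of an oriented graph $D$ is a transitive tournament, then $\vec\chi(D)\le2$.

Thus $TT_1\Rightarrow C_3$ is a hero for out-tournaments. Steiner also showed that if $H$ is a hero for out-tournaments, then so is $H\Rightarrow TT_1$. To my knowledge, the question was open for every strong hero with more than three vertices, starting with $\Delta(1,1,2)$.

### New results

**Theorem 1.** For every $k$ there is an out-tournament $D$, with chordal underlying graph, such that:

1. $\vec\chi(D)>k$;
2. $D$ contains neither of the heroes $\Delta(1,1,C_3)$ and $C_3\Rightarrow C_3$;
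3. every subtournament of $D$, and so every out-neighbourhood, has dichromatic number at most 2.

So the remaining case of the star conjecture is false. Moreover, Theorem B has no extension from acyclic to 2-colourable out-neighbourhoods.

**Theorem 2.** For all $k,l\ge1$ and $b\ge0$, the tournament $\Delta(1,k,l)\Rightarrow TT_b$ is a hero for out-tournaments. Conversely, every non-transitive hero for out-tournaments has the form $TT_a\Rightarrow\Delta(1,k,l)\Rightarrow TT_b$ with $a,b\geq 0$.

This classifies the heroes for out-tournaments that have no source. In particular, the strong ones with more than one vertex are exactly the tournaments $\Delta(1,k,l)$.

**Corollary 3.** The star conjecture holds for $F$ if and only if $F$ has no arcs or is a directed path with one or two arcs.

### Relation to the source paper

Brešar, Hartinger, Kos and Milanič [8] show that a connected out-tournament has at most one sink. They deduce that its blocks are arranged along a tree in which each piece has a single exit. They do not consider colouring.

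For Theorem 2, we use the one-sink property to rederive a known tree-like vertex ordering along which we colour. The construction for Theorem 1 resembles their block structure: the vertices themselves are pieces of a tree, and all arcs leaving a piece pass through a single node.

## 2. The one-sink principle

We constantly use the defining rule: *two distinct out-neighbours of a vertex are adjacent*. Connectivity, cliques and the neighbourhood $N(\cdot)$ refer to the underlying graph.

**Lemma 4** (after [8]). Let $A$ be a connected vertex set in an out-tournament. The vertices outside $A$ that have a neighbour in $A$, but no out-neighbour in $A$, form a clique.

*Proof.* Suppose two such vertices $x,y$ are nonadjacent, and take a shortest $x$–$y$ path with interior in $A$. Both ends are sinks of the path, so some interior vertex points to both of its neighbours on the path. These two are adjacent, contradicting minimality. ∎

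The next lemma also follows from a theorem of Dallard, Milanič and Štorgel [9]. We derive it from Lemma 4.

**Lemma 5.** A connected out-tournament has a linear order $<$ on its vertices, and sets $R(v)\subseteq\{u:u<v\}$, such that:

* **(R1)** $R(v)$ contains all earlier neighbours of $v$;
* **(R2)** $R(v)$ contains no four pairwise nonadjacent vertices;
* **(R3)** if $u,w\in R(v)$ and $u<w$, then $u\in R(w)$.

*Proof.* Let $G$ be the underlying graph, and let $G^*$ be an edge-minimal chordal supergraph on the same vertices. Order the vertices so that the set $R(v)$ of earlier $G^*$-neighbours of each $v$ is a clique of $G^*$. This gives (R1) and (R3).

Let $\Omega$ be a maximal clique of $G^*$. We use two standard facts of Bouchitté and Todinca [10]:

* any two vertices of $\Omega$ that are nonadjacent in $G$ both lie in $N(C)$ for some component $C$ of $G-\Omega$;
* for each component $C$ of $G-\Omega$, another component $C'$ of $G-N(C)$ satisfies $N(C')=N(C)$.

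No vertex has out-neighbours in both $C$ and $C'$. By Lemma 4, $N(C)$ is therefore a union of two cliques.

Suppose $X\subseteq\Omega$ consists of four pairwise nonadjacent vertices. For each pair in $X$, choose a component $C$ of $G-\Omega$ adjacent to both. By Lemma 4, one of the two has an out-neighbour in $C$. Charge the pair to that vertex.

A vertex has out-neighbours in at most one component $C$, and $|N(C)\cap X|\le2$. So each of the four vertices is charged at most once, although there are six pairs. This contradiction proves (R2). ∎

For completeness we also prove Steiner's closure result.

**Lemma 6** ([6]). If $H$ is a hero for out-tournaments, then so is $H\Rightarrow TT_1$.

*Proof.* Let $D$ be an $(H\Rightarrow TT_1)$-free out-tournament. We may assume that $D$ is strong. Fix a vertex $v$. The tournament $Q=\{v\}\cup N^+(v)$ has bounded $\vec\chi$ by Theorem A.

Let $\delta(u)$ be the directed distance from $u$ to $v$. We claim that $\delta(w)\le\delta(u)$ whenever $u\to w$ and $w\notin Q$. Take a counterexample with $\delta(u)$ minimum. Then $u\ne v$, so $u\to u'$ for some $u'$ with $\delta(u')=\delta(u)-1$. The vertices $u',w$ are adjacent. But $w\to u'$ gives $\delta(w)\le\delta(u)$, and $u'\to w$ gives a smaller counterexample. This proves the claim.

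Hence $\delta$ is constant on each strong component $X$ of $D-Q$. Choose $x\in X$ and $x\to y$ with $\delta(y)=\delta(x)-1$. By the claim, $y$ has no out-neighbour in $X$. So if a vertex of $X$ points to $y$, then so do all its out-neighbours in $X$. It follows that $X\Rightarrow y$. Thus every such $X$ is $H$-free, and $\vec\chi(D-Q)$ is bounded. ∎

## 3. Proof of Theorem 1

In this section, $a<b$ means that $a$ is a proper ancestor of $b$ in a rooted tree.

### 3.1 Skeletons

A *skeleton* is a rooted tree $T$ with a graph $\Gamma$ on $V(T)$ such that:

* every edge of $\Gamma$ is a pair $(a,b)$ with $a<b$;
* no two edges *cross*: there are no edges $(a,b),(c,d)$ with $a<c<b<d$.

The following is Burling's construction [11], in the game-tree form of Krawczyk, Pawlik and Walczak [12].

**Lemma 7.** For every $r$ there is a skeleton with $\chi(\Gamma)\ge r$.

*Proof.* Call a node $s\le\ell$ *visible* from a leaf $\ell$ if no edge $(a,b)$ satisfies $a<s<b\le\ell$. We construct a skeleton together with a set $S_\ell$ of nodes visible from each leaf $\ell$, such that every proper colouring uses at least $r$ colours on some $S_\ell$.

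For $r=1$, take a single node $\ell$ and $S_\ell=\{\ell\}$.

Given the construction for $r$, take one *upper* copy. Below each of its leaves $\ell$, attach a *lower* copy whose root is a child of $\ell$. Give each leaf $m$ of that lower copy two children $m_0,m_1$. Join $m_1$ in $\Gamma$ to all of $S_m$, and put
$$S_{m_0}=S_\ell\cup S_m,\qquad S_{m_1}=S_\ell\cup\{m_1\}.$$

No edge of $\Gamma$ leaves the upper copy, and $m_0$ is isolated in $\Gamma$. Hence the new sets are visible. A new crossing $a<c<b<d$ would have $d=m_1$, $c\in S_m$ and $b\le m$, contrary to the visibility of $S_m$.

Given a proper colouring, choose $\ell$, and then $m$ below it, so that $S_\ell$ and $S_m$ each receive at least $r$ colours. If their colour sets differ, then $S_{m_0}$ receives at least $r+1$ colours. Otherwise $S_{m_1}$ does. ∎

Fix $k\geq1$ and a skeleton $(T_0,\Gamma_0)$ with $\chi(\Gamma_0)>2^k$. Let $p$ be the height of $T_0$ and put $L=k^p+1$.

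We replicate every child $L$ times. Formally, build a rooted tree $T$ and a map $\pi:V(T)\to V(T_0)$ from the top down. The root maps to the root. For each node $u$ of $T$ and each child $t$ of $\pi(u)$, give $u$ exactly $L$ children mapped to $t$.

Let $\Gamma$ have as edges the pairs $a<b$ with $(\pi(a),\pi(b))\in E(\Gamma_0)$. Since $\pi$ preserves $<$, the pair $(T,\Gamma)$ is a skeleton.

### 3.2 The digraph

The vertices of $D$ are the edges of $\Gamma$. To $(a,b)$ assign the subtree
$$T(a,b)=\{t:t\ge a\}\setminus\{t:t>b\}.$$
Two vertices are adjacent when their subtrees meet. The underlying graph is an intersection graph of subtrees of a tree, so it is chordal.

Fix a linear order $\prec$ on $V(T)$ extending $<$. Order $V(D)$ linearly by
$$(a,b)\lhd(c,d)\iff c\prec a,\ \text{ or }\ c=a\text{ and }b\prec d.$$

Vertices $(a,b)$ and $(b,d)$ are adjacent, since both subtrees contain $b$. Orient each such edge as $(a,b)\to(b,d)$ and call it a *link*. Orient every other edge from its $\lhd$-smaller end to its $\lhd$-larger end.

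**Claim 1 (single exit).** If $(a,b)\to(c,d)$, then $b\in T(c,d)$. Consequently $D$ is an out-tournament.

*Proof.* This is clear for a link. Otherwise $(a,b)\lhd(c,d)$. Let $t$ lie in both subtrees. Then $a,c\le t$, so $a$ and $c$ are comparable, and hence $c\le a<b$.

It remains to exclude $d<b$. If $d<b$, then $d$ is comparable with $a$, and there are four cases.

* If $d<a$, then $d<t$, contrary to $t\in T(c,d)$.
* If $d=a$, the edge is a link in the opposite direction.
* If $c=a<d$, then $d\prec b$, contrary to $(a,b)\lhd(c,d)$.
* If $c<a<d$, the two edges of $\Gamma$ cross.

So the subtrees of all out-neighbours of $(a,b)$ contain $b$, and these out-neighbours are pairwise adjacent. ∎

**Claim 2.** Statements 2 and 3 of Theorem 1 hold.

*Proof.* Let $Q$ be a subtournament. By the Helly property of subtrees, some node $t$ lies in the subtrees of all its vertices. Partition $Q$ into the set $X$ of vertices of the form $(t,d)$, the set $Y$ of vertices of the form $(a,t)$, and the rest $Z$.

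For a link $(a,b)\to(b,d)$ in $Q$, we have $t\ge b$ but not $t>b$, so $b=t$. Thus all links in $Q$ go from $Y$ to $X$. Hence $X$ and $Y\cup Z$ are transitive, which proves statement 3. Every vertex of $Z$ has first coordinate $<t$, so
$$Y\Rightarrow X\Rightarrow Z.$$

A directed triangle in $Q$ must meet both $X$ and $Y\cup Z$. It therefore has the form $x\to z\to y\to x$ with $x\in X$, $y\in Y$, $z\in Z$. Between two disjoint triangles of this form there are arcs in both directions. So $Q$ is not $C_3\Rightarrow C_3$.

Suppose $Q=\Delta(1,1,C_3)$, say $u\to v\Rightarrow\{x,y,z\}\Rightarrow u$ with $x,y,z$ as above. Since $v\to y$, we have $v\notin X$. Since $z\to u$, we have $u\notin X$. Then the directed triangle $u\to v\to y\to u$ misses $X$, a contradiction. ∎

**Claim 3.** Every $k$-colouring $\varphi$ of $V(D)$ has a monochromatic directed triangle.

*Proof.* Let $b'\prec b$ be siblings in $T$, and let $(a,b'),(a,b),(b,c)$ be edges of $\Gamma$. All three subtrees contain $b$, and the orientation rule gives
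$$(a,b')\to(a,b)\to(b,c)\to(a,b').\tag{1}$$

Define $f:V(T_0)\to V(T)$ from the top down, mapping root to root. Let $t$ be a child of $u$ in $T_0$. The $L$ children of $f(u)$ that project to $t$ have the same $\Gamma$-neighbours among their ancestors, and there are at most $p$ of these. Since $L>k^p$, two of these children, $b'\prec b$, satisfy
$$\varphi(a,b')=\varphi(a,b)\quad\text{for every edge }(a,b)\text{ ending at }b.\tag{2}$$
Put $f(t)=b$. The map $f$ preserves ancestry and $\pi f$ is the identity, so $f$ maps edges of $\Gamma_0$ to edges of $\Gamma$.

Let $\Phi(t)$ be the set of colours of the edges of the form $(f(t),c)$. Suppose there is no monochromatic directed triangle. Take an edge $(t',t)$ of $\Gamma_0$ and put $a=f(t')$, $b=f(t)$. The colour $\varphi(a,b)$ belongs to $\Phi(t')$. By (1) and (2), it does not belong to $\Phi(t)$. So $\Phi$ is a proper colouring of $\Gamma_0$ with at most $2^k$ colours, a contradiction. ∎

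This proves Theorem 1.

## 4. Excluding $\Delta(1,k,k)$

**Proposition 8.** For every $k$, the $\Delta(1,k,k)$-free out-tournaments have bounded dichromatic number.

Let $D$ be such a digraph. We may assume it is connected. Fix $<$ and $R(\cdot)$ from Lemma 5.

We shall mark a sparse set of arcs and colour so that no marked arc is monochromatic. The remaining directed triangles can then be destroyed greedily. A similar greedy step is used for chordal graphs in [13].

### 4.1 Ramsey preliminaries

Put $s=2^k$, so that every tournament on $s$ vertices contains $TT_k$. Choose $n\ge s$ such that every 2-edge-colouring of $K_{n,n}$ contains a monochromatic $K_{s,s}$. Put $K=4n$ and $m=2K+1$.

**(F1)** There is no configuration $v\Rightarrow P\Rightarrow Q\Rightarrow v$ with $|P|=|Q|=s$.

Indeed, $P$ and $Q$ lie in out-neighbourhoods. So they are tournaments and each contains $TT_k$.

**(F2)** There is no configuration $p\Rightarrow U\Rightarrow q\Rightarrow B\Rightarrow p$, with $p,q$ vertices and $|U|,|B|\ge n$, in which every vertex of $U$ is adjacent to every vertex of $B$.

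Otherwise there are $s$-sets $U'\subseteq U$ and $B'\subseteq B$ with $U'\Rightarrow B'$ or $B'\Rightarrow U'$. This violates (F1) at $p$ or at $q$.

We consider arrays of vertices, writing $u_i$ for the entry of column $u$ in row $i$. Two vertices stand in one of four relations: equal, joined forwards, joined backwards, or distinct and nonadjacent. An array is *homogeneous* if, for each ordered pair of columns $u,w$ (possibly the same column), the relation between $u_i$ and $w_j$ is the same for all $i<j$.

Reversing the order of the rows preserves homogeneity. Each column of a homogeneous array is either constant or injective. By Ramsey's theorem there is $N=N(k)$ such that every array with $N$ rows and at most $K+2$ columns contains $m$ rows that form a homogeneous array. All homogeneous arrays below have $m$ rows.

**(F3)** Let $a,b$ be injective columns of a homogeneous array, and let $v$ satisfy $b_i\to v\to a_i$ for all $i$. Then there is no arc $a_i\to b_j$ with $i\ne j$.

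Such an arc with $i<j$ gives $\{a_1,\dots,a_s\}\Rightarrow\{b_{s+1},\dots,b_{2s}\}$, contrary to (F1). The case $i>j$ is symmetric.

### 4.2 Arcs in many triangles

A *witness* for an arc $x\to h$ is a list $B$ of $K$ distinct vertices with $h\Rightarrow B\Rightarrow x$. In an array, a witness occupies $K$ *witness columns*.

**Lemma 9 (common head).** Let $x_1,\dots,x_m$ be distinct, and let $B_i$ witness an arc $x_i\to h$. If the array with rows $(x_i,B_i)$ is homogeneous, then the $x_i$ are pairwise nonadjacent.

*Proof.* Otherwise, reversing the rows if necessary, $x_i\to x_j$ for all $i<j$. By (F1) at $h$, fewer than $s$ witness columns are constant.

Let $b$ be an injective witness column. We show that $b_i$ is adjacent to $x_j$ for all $i<j$. The entries of $b$ lie in $N^+(h)$, so they are pairwise adjacent.

* If $b_j\to b_i$ for $i<j$, then $b_i$ and $x_j$ are both out-neighbours of $b_j$.
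* If $b_i\to b_j$ for $i<j$, then $x_1$ and $b_2$ are both out-neighbours of $b_1$, so they are adjacent. By (F3) at $h$, we have $x_1\to b_2$. Since also $x_1\to x_3$, the vertices $b_2,x_3$ are adjacent. Homogeneity gives the assertion.

Let $B$ consist of the entries of $B_1$ in injective columns, so $|B|\ge n$. Then
$$x_1\Rightarrow\{x_2,\dots,x_m\}\Rightarrow h\Rightarrow B\Rightarrow x_1$$
contradicts (F2). ∎

**Lemma 10 (common tail).** Let $h_1,\dots,h_m$ be distinct, and let $B_i$ witness an arc $x\to h_i$. If the array with rows $(h_i,B_i)$ is homogeneous, then some witness column consists of distinct, pairwise nonadjacent vertices.

*Proof.* The $h_i$ are pairwise adjacent, so we may assume that $h_i\to h_j$ for $i<j$. By (F1) at $x$, fewer than $s$ witness columns are constant.

Let $b$ be an injective witness column. For $i<j$, both $b_i$ and $h_j$ are out-neighbours of $h_i$. So (F3) at $x$ gives
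$$b_i\to h_j\qquad(i<j).\tag{3}$$

Call $b$ *near* if $h_i$ is adjacent to $b_j$ for $i<j$, and *far* otherwise. Fewer than $n$ columns are near, by (F2) with $p=x$, $q=h_m$ and $U=\{h_1,\dots,h_{m-1}\}$. Hence at least $2s+1$ columns are far.

Let $b,c$ be far columns, possibly equal, and let $i<j$. Then $b_i\ne c_j$, because $h_i$ is adjacent to $b_i$ and not to $c_j$. Moreover,
$$\text{there is no arc }b_i\to c_j.\tag{4}$$
Otherwise $b_1\to c_3$, and $b_1\to h_2$ by (3), so $h_2$ would be adjacent to $c_3$.

The entries of $B_m$ form a tournament. So there is a far column $b$ such that $b_m$ has a set $P$ of $s$ out-neighbours among the last entries of far columns.

Suppose the entries of $b$ are pairwise adjacent. By (4), $b_m\to b_i$ for all $i<m$. So each such $b_i$ is adjacent to all of $P$, and (4) gives $P\Rightarrow b_i$. Together with (3), this yields
$$h_m\Rightarrow P\Rightarrow\{b_1,\dots,b_s\}\Rightarrow h_m,$$
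contrary to (F1). By homogeneity, $b$ is the required column. ∎

### 4.3 Marked arcs

*Mark* an arc $x\to h$ if it has a witness $B$ for which at least one of the following holds.

1. $x\in R(h)$.
2. Some $d\in R(h)$ satisfies $d\Rightarrow\{x,h\}\cup B$.
3. $B\subseteq R(x)$.
4. Some $d\in R(x)$ is nonadjacent to $x$ and satisfies $d\Rightarrow B$.

Arcs of types 1 and 2 are *owned* by $h$. Arcs of types 3 and 4 are owned by $x$.

**Lemma 11.** Every vertex owns fewer than $N$ arcs of each type.

*Proof.* Suppose a vertex owns $N$ arcs of one type. For each arc, form a row listing its other end, its witness and, for types 2 and 4, its vertex $d$. Pass to a homogeneous array.

*Type 1.* By Lemma 9, the $x_i\in R(h)$ are pairwise nonadjacent, contrary to (R2).

*Type 2.* Again the $x_i$ are pairwise nonadjacent. Since $d_i\to x_i$, the column $d$ is not constant. By (R2) its entries are pairwise adjacent, so we may assume that $d_i\to d_j$ for $i<j$.

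Let $j>1$. Since $d_j\to x_j$, we have neither $d_j=x_1$ nor $d_j\to x_1$. Since $d_j\to h$, we have $d_j\notin B_1$. Now $d_j$, $x_1$ and $B_1$ all lie in $N^+(d_1)$. So $x_1\to d_j$, and $d_j$ is adjacent to all of $B_1$. Then
$$x_1\Rightarrow\{d_2,\dots,d_m\}\Rightarrow h\Rightarrow B_1\Rightarrow x_1$$
contradicts (F2).

*Type 3.* The column given by Lemma 10 lies in $R(x)$, contrary to (R2).

*Type 4.* Let $b$ be the column given by Lemma 10. Since $d_i\to b_i$, the column $d$ is not constant. By (R2), we may assume that $d_1\to d_2$. The vertices $d_2$ and $b_1$ are distinct, since only $b_1$ is adjacent to $x$. Both are out-neighbours of $d_1$, so they are adjacent. But $d_2\to b_1$ would make $b_1,b_2$ adjacent, and $b_1\to d_2$ would make $d_2,x$ adjacent. Both are impossible. ∎

Every subgraph of the graph of marked arcs therefore has average degree less than $8N$. So $V(D)$ can be partitioned into $8N$ sets, none of which contains both ends of a marked arc. Let $W$ be one of these sets.

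**Lemma 12.** No vertex $v$ is the $<$-last vertex of $N$ directed triangles of $D[W]$ that are pairwise disjoint apart from $v$.

*Proof.* Suppose there are such triangles $v\to a_i\to b_i\to v$. Sort them by $b_i$ and pass to a homogeneous array with rows $(a_i,b_i)$. Thus $b_1<\dots<b_m$.

All entries lie in $R(v)$. The $a_i$ are pairwise adjacent because they lie in $N^+(v)$, and the $b_i$ are pairwise adjacent by (R2). We claim that
$$b_j\to b_i\quad\text{implies}\quad b_i\to a_j.\tag{5}$$

By (F3), it suffices to show that $b_i$ and $a_j$ are adjacent. For the proof of (5) only, reverse the rows if necessary so that $b_j\to b_i$ exactly when $i<j$.

* If $a_i\to a_j$ for $i<j$, then $b_i$ and $a_j$ are both out-neighbours of $a_i$.
* Otherwise $a_3$ points to $a_2$ and $b_3$, so $b_3\to a_2$ by (F3). Since also $b_3\to b_1$, the vertices $b_1,a_2$ are adjacent. Homogeneity gives (5).

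Return to the original order, and put $x=a_{K+1}$ and $h=b_{K+1}$. The set $B$ of out-neighbours of $h$ among the $b_i$ is either $\{b_1,\dots,b_K\}$ or $\{b_{K+2},\dots,b_m\}$. By (5), $B$ witnesses $x\to h$.

If $x<h$, this arc has type 1. So assume $h<x$. Then $b_1,\dots,b_K\in R(x)$ by (R3). If $B=\{b_1,\dots,b_K\}$, the arc has type 3.

Otherwise $d=b_1$ satisfies $d\Rightarrow\{h\}\cup B$ and lies in $R(h)\cap R(x)$. By (F3), there is no arc $x\to d$. So the arc $x\to h$ has type 2 if $d\to x$, and type 4 if $d,x$ are nonadjacent.

In every case $x\to h$ is marked, contrary to $x,h\in W$. ∎

*Proof of Proposition 8.* For each $v\in W$, take a maximal family of directed triangles of $D[W]$ that have last vertex $v$ and are otherwise disjoint. Let $P(v)$ be the set of their other vertices. Then $|P(v)|<2N$ by Lemma 12, and $P(v)$ meets every directed triangle of $D[W]$ whose last vertex is $v$.

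Colour $W$ greedily along $<$ with $2N$ colours, giving each $v$ a colour not used on $P(v)$. No colour class contains $C_3$. Each class therefore has transitive out-neighbourhoods, and has dichromatic number at most 2 by Theorem B. Hence
$$\vec\chi(D)\le 8N\cdot2N\cdot2=32N^2.\qquad∎$$

## 5. Conclusions

*Proof of Theorem 2.* The tournament $\Delta(1,k,l)$ is contained in $\Delta(1,k',k')$ for $k'=\max(k,l)$. So the first assertion follows from Proposition 8 and Lemma 6.

Conversely, let $H$ be a non-transitive hero for out-tournaments. Tournaments are out-tournaments, so $H$ is a hero. By Theorem 1, $H$ contains neither $C_3\Rightarrow C_3$ nor $\Delta(1,1,C_3)$.

The first exclusion shows that $H$ has exactly one strong component with more than one vertex. By Theorem A, this component is $\Delta(1,k,H')$ or $\Delta(1,H',k)$. The second exclusion forces $H'$ to be transitive. ∎

The four-vertex tournaments are $TT_4$, $TT_1\Rightarrow C_3$, $C_3\Rightarrow TT_1$ and $\Delta(1,1,2)$. Being a hero for a class passes to subtournaments, so all four are heroes for out-tournaments by Theorems B and 2. Thus the five-vertex counterexample $\Delta(1,1,C_3)$ is smallest possible.

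*Proof of Corollary 3.* The listed cases hold by [3, 4]. Any other $F$ contains, as an induced subdigraph, an arc plus an isolated vertex, or $S_2^+$, or the reverse of $S_2^+$. The conjecture fails for these three by [4], Theorem 1, and Theorem 1 with all arcs reversed, respectively. Failure for an induced subdigraph of $F$ implies failure for $F$. ∎

**What is not proved.** The star conjecture is now decided for every $F$, but the finer classification in Theorem 2 leaves one family open. I do not know whether all the tournaments $TT_a\Rightarrow\Delta(1,k,l)$ with $a\ge1$ are heroes for out-tournaments. The other half of the conjecture in [2], on transitive $H$ and arbitrary forests, is not addressed here.
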